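\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Psave}{\Psi^{\mathrm{ave}}}
\newcommand{\Psworst}{\Psi^{\mathrm{worst}}}
\newcommand{\Lup}{\overline{\Lambda}}
\newcommand{\Llow}{\underline{\Lambda}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Stretch--Length Exponent of Planar Networks is $3/4$: Average Case and Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cities lie in the plane, one per unit area, and are to be joined by roads so that no route exceeds $s$ times the straight-line distance. Let $\Psave(s)$ and $\Psworst(s)$ be the least road length per unit area for Poisson cities and for worst-case cities. Aldous and Lando asked whether each function has a scaling exponent as $s\downarrow1$, and whether the exponent is universal. We prove that both are of exact order $(s-1)^{-3/4}$, and that $(s-1)^{3/4}\Psave(s)$ converges to a positive finite constant. The same exponent holds for every large configuration whose Steiner tree has length proportional to the number of cities. In $d$ dimensions the exponent is $(d^2-1)/(2d)$.
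\end{abstract}

\section{Introduction}

Let $P\subset\Reals^d$ be a finite set of \emph{cities}. A \emph{Steiner network} on $P$ is a finite union of line segments (\emph{roads}) containing $P$, in which a route may change roads wherever they meet. In a \emph{graph network} each road joins two cities, and routes change roads only at their endpoints. A network has \emph{stretch} at most $s$ if any two cities $u,v$ are joined by a route of length at most $s|u-v|$. Networks are Steiner networks unless we say otherwise. Write $\ell_s(P)$ for the infimum of the lengths of networks on $P$ with stretch at most $s$.

Let $Q_t=[0,t]^d$ and let $\Pi$ be a rate-$1$ Poisson process on $\Reals^d$. For $d=2$, Aldous and Lando \cite[section 2]{AL} proved that the limits
\[
\Psworst(s)=\lim_{n\to\infty}\frac1n\sup_{P\subset Q_{\sqrt n},\,|P|=n}\ell_s(P),
\qquad
\Psave(s)=\lim_{t\to\infty}\frac{\Ex\,\ell_s(\Pi\cap Q_t)}{t^2}
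\]
exist, that the second is unchanged if one uses $n$ independent uniform cities in $Q_{\sqrt n}$, and that $\Psave\le\Psworst$. They asked whether $\Psi(s)\asymp(s-1)^{-\alpha}$ as $s\downarrow1$ for some exponent $\alpha$ that is insensitive to the details of the model. Our main result answers this question.

\begin{Theorem}\label{T1}
There is a constant $0<\kappa<\infty$ such that, as $s\downarrow1$,
\begin{align}
\Psave(s)&=(\kappa+o(1))\,(s-1)^{-3/4},\label{ave}\\
\Psworst(s)&\le\Bigl(2^{-3/4}\pi\sqrt{82/15}+o(1)\Bigr)(s-1)^{-3/4}.\label{worst}
\end{align}
In particular $\Psave(s)\asymp\Psworst(s)\asymp(s-1)^{-3/4}$.
\end{Theorem}

The constant in (\ref{worst}) is $4.367\ldots$. We do not prove that $(s-1)^{3/4}\Psworst(s)$ converges; see section \ref{sec-open}.

The exponent is not special to random or to extremal configurations. From now on fix $d\ge2$ and put
\[
\alpha=\frac{d^2-1}{2d},
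\]
so that $\alpha=3/4$ in the plane. Let $\ST(P)$ be the length of the shortest connected network on $P$. A classical bound of Few \cite{Few} is
\begin{equation}\label{few}
\ST(P)\le C_d\,t\,|P|^{1-1/d}\qquad\text{for }P\subset Q_t .
\end{equation}
Thus $\ST(P)=O(n)$ for $n$ cities in a cube of volume $n$. Whenever this order is attained, we can determine $\ell_s(P)$ up to a constant factor, uniformly in $n$ and in $1<s\le2$.

\begin{Theorem}\label{T2}
Let $P$ be a set of $n\ge2$ cities in a $d$-dimensional cube of volume $n$, and let $0<\eps\le1$. Then
\[
\ell_{1+\eps}(P)\le C\min\bigl(n\eps^{-\alpha},\,n^{2+1/d}\bigr),
\]
where $C$ depends only on $d$. If $\ST(P)\ge bn$ for some $b>0$, then also
\[
\ell_{1+\eps}(P)\ge c\min\bigl(n\eps^{-\alpha},\,n^{2+1/d}\bigr),
\]
where $c>0$ depends only on $b$ and $d$.
\end{Theorem}

The limit (\ref{ave}) also extends to all dimensions, and to graph networks. Write $\Lup(\eps)$ and $\Llow(\eps)$ for the upper and lower limits of $t^{-d}\,\Ex\,\ell_{1+\eps}(\Pi\cap Q_t)$ as $t\to\infty$.

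\begin{Theorem}\label{T3}
There is a constant $0<\kappa_d<\infty$ such that
\[
\lim_{\eps\downarrow0}\eps^\alpha\Llow(\eps)=\lim_{\eps\downarrow0}\eps^\alpha\Lup(\eps)=\kappa_d .
\]
The same holds, with a constant $\kappa_d^{\mathrm{graph}}\in[\kappa_d,\infty)$, if only graph networks are allowed.
\end{Theorem}

Here is the informal reason for the value of $\alpha$. A route of stretch $1+\eps$ can deviate by angles of order $\delta=\sqrt\eps$, so about $\delta^{-(d-1)}$ directions must be served separately. For one direction, the natural cell is an $R\times\delta R\times\dots\times\delta R$ box of unit volume, and each cell needs road length of order $R=\delta^{-(d-1)/d}$. The product of the two factors is $\eps^{-\alpha}$.

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{sec-routes} records three properties of nearly straight routes.
\item Section \ref{sec-upper} constructs networks on arbitrary configurations. It proves (\ref{worst}) and the upper bound in Theorem \ref{T2}.
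\item Section \ref{sec-lower} proves the lower bounds, using a randomly rotated tiling.
\item Section \ref{sec-graph} constructs a short graph network on Poisson cities.
\item Section \ref{sec-limit} converts a network of very small stretch into a shorter one of larger stretch. This proves Theorem \ref{T3}, of which (\ref{ave}) is the planar case.
\end{itemize}

\subsection{What was known before?}

The exponents in the bounds of \cite{AL} are $3/8$ from below for both functions, and $3/4$ for $\Psave$ and $5/4$ for $\Psworst$ from above. The last bound comes from Lando's thesis \cite{Lando}. A note of Wang \cite{Wang} improves explicit worst-case bounds. Aldous's problem page \cite{OP}, which reports that note, lists the existence of the exponent as open. Our concern is the limit $s\downarrow1$, and we do not claim better numerical bounds at moderate $s$.

Later work on Steiner spanners narrows the worst-case gap. Bhore and T\'oth \cite{BT}, following Le and Solomon \cite{LS1,LS2}, proved that $\ell_{1+\eps}(P)=O(\eps^{-1}\ST(P))$ in the plane. This gives $\Psworst(1+\eps)=O(\eps^{-1})$. They also showed that order $\eps^{-1/2}$ cities on two opposite sides of a unit square can require length of order $\eps^{-1}$. Tiling with that example gives $\Psworst(1+\eps)=\Omega(\eps^{-3/4})$. To our knowledge, then, the best previous ranges for the exponent were $[3/8,3/4]$ in the average case and $[3/4,1]$ in the worst case. Theorem \ref{T1} closes both gaps.

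For graph networks, T\'oth \cite{Toth} proved that the worst-case length per city has exact order $\eps^{-2\alpha}$. He also proved a lower bound of order $\eps^{-3/4}$ for graph networks on the square grid, which Theorem \ref{T2} extends to Steiner networks. Together with his worst-case theorem, our results determine all four planar exponents considered in \cite{AL}:
\begin{center}
\begin{tabular}{l|cc}
 & average case & worst case\\ \hline
Steiner networks & $3/4$ & $3/4$\\
graph networks & $3/4$ & $3/2$ \cite{Toth}
\end{tabular}
\end{center}

We borrow several ideas. The scheme of freeways and access roads is from \cite{AL,Lando}. Bounding length from below by counting only the roads nearly parallel to a given pair of cities is from \cite{BT}. The use of $O(\eps^{-1/2})$ linear images of a planar box decomposition appears in Bhore et al.\ \cite{BK}, where the aim is to minimize the number of junctions.

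\section{Nearly straight routes}\label{sec-routes}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. A \emph{direction} is a line through the origin, and the distance between two directions is the angle between them. Write $\sigma$ for the uniform probability measure on directions. The directions within angle $\beta$ of a given one have measure at most $C\beta^{d-1}$.

Parts (a) and (b) below are standard; compare \cite[section 2]{BT}. Part (c) is the basis of section \ref{sec-limit}.

\begin{Lemma}\label{L-route}
Let $0<\eps\le1$, let $r=|u-v|>0$, and let $\Gamma$ be a polygonal path from $u$ to $v$ of length at most $(1+\eps)r$.
\begin{itemize}
\item[(a)] $\Gamma$ stays within distance $\sqrt\eps\,r$ of the segment $uv$.
\item[(b)] For $\beta>0$, the segments of $\Gamma$ making an angle greater than $\beta$ with $uv$ have total length at most $5\eps r/\beta^2$.
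\item[(c)] If $\mu>0$ and a linear map $T$ satisfies $\mu|z|\le|Tz|\le\lambda\mu|z|$ for all $z$, then $\len(T\Gamma)\le(1+\lambda^2\eps)|Tu-Tv|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each $z\in\Gamma$ has $|z-u|+|z-v|\le(1+\eps)r$. If $z$ projects into the segment $uv$ and is at distance $y$ from it, the left side is at least $\sqrt{r^2+4y^2}$, so $4y^2\le3\eps r^2$. Otherwise one of the two terms is at least $r$, so the other is at most $\eps r$. This proves (a).

Let $q=(v-u)/r$, and let the successive steps of $\Gamma$ be $l_iq_i$, with $l_i>0$ and $|q_i|=1$. Since $\sum l_iq_i=rq$,
\begin{equation}\label{excess}
\tfrac12\sum_i l_i|q_i-q|^2=\sum_il_i(1-q_i\cdot q)=\len(\Gamma)-r\le\eps r .
\end{equation}
A segment counted in (b) has $|q_i-q|\ge2\beta/\pi$. As $\pi^2/2<5$, (b) follows.

For (c) we may take $\mu=1$. Using $|x||y|-x\cdot y\le\frac12|x-y|^2$ and then (\ref{excess}),
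\[
|Tq|\bigl(\len(T\Gamma)-|Tu-Tv|\bigr)
=\sum_il_i\bigl(|Tq_i||Tq|-Tq_i\cdot Tq\bigr)\le\lambda^2\eps r .
\]
Since $|Tq|\ge1$ and $r\le|Tu-Tv|$, this gives (c).
\end{proof}

\section{Upper bounds for arbitrary configurations}\label{sec-upper}

\subsection{Freeways with short access roads}

\begin{Proposition}\label{P-plane}
Let $m\ge5$ be an integer, $\phi=\pi/m$ and $s_m=1/\cos\phi$. Then
\[
\Psworst(s_m)\le m\sqrt{\frac{2(40+s_m^3)}{15\sin\phi}} .
\]
\end{Proposition}

As $m\to\infty$ the right side is asymptotic to $\pi\sqrt{82/15}\,\phi^{-3/2}$, while $s_m-1\sim s_{m+1}-1\sim\phi^2/2$. Because $\Psworst$ is nonincreasing, (\ref{worst}) follows.

\begin{proof}
Take $n$ cities in a square of area $n$, and a parameter $h>0$. Put $e_j=(\cos j\phi,\sin j\phi)$, so that $e_{j+m}=-e_j$. For each $j$ modulo $m$, the \emph{freeways of class $j$} are lines parallel to $e_j$ with spacing $h$. The $m$ classes are given independent uniform offsets, so almost surely no city is on a freeway. From each city, and for each $j$ modulo $2m$, build an \emph{access road} along the ray $e_j$. Stop it as soon as it has met a freeway from each of the four distinct classes $j\pm1$, $j\pm2$.

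Put $\tau=h/\sin\phi$ and $p=s_m/2<1$. Along a line parallel to $e_j$, the freeways of class $j+1$ are met at spacing $\tau$, and those of class $j+2$ at spacing $h/\sin2\phi=p\tau$. The same holds for classes $j-1$ and $j-2$.

\smallskip\noindent\emph{Stretch.}
Let $u,v$ be cities. Suppose $v-u=ae+bf$ with $a,b\ge0$, where $(e,f)$ is of the form $(e_i,e_{i+1})$ or $(e_i,e_{i+2})$. Call a route from $u$ to $v$ \emph{monotone} if each step is a nonnegative multiple of $e$ or $f$. Such a route has length $a+b$, and projecting onto the bisector of $e$ and $f$ shows that $a+b\le s_m|u-v|$.

Use coordinates in which $e$ is horizontal, $f$ is vertical, $u=(0,0)$ and $v=(a,b)$. Each horizontal access road reaches a vertical freeway, and each vertical access road reaches a horizontal freeway. Let $k$ and $l$ be the numbers of vertical and of horizontal freeways meeting $[0,a]\times[0,b]$. A monotone route exists in each of the following cases.
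\begin{itemize}
\item[(i)] $k,l\ge1$. Let $x_1\le x_2$ be the positions of the first and last of these vertical freeways, and $y$ the position of one of the horizontal ones. Use
\[
u\to(x_1,0)\to(x_1,y)\to(x_2,y)\to(x_2,b)\to v .
\]
\item[(ii)] $k+l=1$. If, say, the freeway is vertical at position $x$, use $u\to(x,0)\to(x,b)\to v$.
\item[(iii)] $k=l=0$. Then access roads from $u$ and from $v$ meet at $(a,0)$.
\end{itemize}

Now choose $j$ so that $v-u=ae_j+be_{j+1}$ with $a,b\ge0$. If none of (i)--(iii) applies, then $k\ge2$ or $l\ge2$, so $a\ge\tau$ or $b\ge\tau$. Suppose $a\ge\tau$. The identity $e_j=p(e_{j-1}+e_{j+1})$ gives
\[
v-u=pa\,e_{j-1}+(pa+b)\,e_{j+1}.
\]
Both coefficients are at least $p\tau$, so case (i) applies to $(e_{j-1},e_{j+1})$. If $b\ge\tau$, it applies in the same way to $(e_j,e_{j+2})$. Hence the stretch is at most $s_m$.

\smallskip\noindent\emph{Length.}
The length of an access road is the maximum of four independent variables, two uniform on $[0,\tau]$ and two uniform on $[0,p\tau]$. Its mean is $\nu\tau$, where
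\[
\nu=1-\int_0^p\frac{x^4}{p^2}\,dx-\int_p^1x^2\,dx=\frac23+\frac{2p^3}{15}=\frac{40+s_m^3}{60}.
\]
Delete everything outside the square and add the boundary of the square. The stretch does not increase, because nearest-point projection onto the square does not lengthen paths. The expected length is now at most
\[
n\Bigl(\frac mh+\frac{2m\nu h}{\sin\phi}\Bigr)+4\sqrt n ,
\]
and some choice of offsets does at least this well. For $h^2=\sin\phi/(2\nu)$ the coefficient of $n$ is $m\sqrt{8\nu/\sin\phi}$, as required.
\end{proof}

\subsection{Higher dimensions}

When $d\ge3$, access roads from nearby cities need not meet. We make them meet by rounding to dyadic grids.

\begin{proof}[Proof of the upper bound in Theorem \ref{T2}]
Joining all pairs directly costs at most $Cn^{2+1/d}$, so it remains to prove the bound $Cn\eps^{-\alpha}$.

Put $\theta=\sqrt{\eps/d}$ and $R=\theta^{-(d-1)/d}$. Say that a unit vector $e$ \emph{serves} the pair $(u,v)$ if the angle between the vectors $e$ and $v-u$ is at most $\arctan(\theta/(3\sqrt d))$. Some $C\theta^{-(d-1)}$ unit vectors together serve all pairs, and $\theta^{-(d-1)}R\le C\eps^{-\alpha}$. So it suffices to fix $e$ and build roads of length at most $CRn$ giving stretch at most $1+\eps$ to the pairs that $e$ serves.

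Let $\one=(1,\dots,1)$. Let $F$ be a linear map that sends $\one/\sqrt d$ to $Re$, and sends $\one^\perp$ to $e^\perp$ by $\theta R$ times an isometry. Then $F$ preserves volume and has norm $R$. A vector $z$ with nonnegative coordinates has $z\cdot\one\ge|z|$, and therefore
\[
|Fz|\le\sqrt{1+d\theta^2}\;(Fz\cdot e)\le(1+\eps)\,(Fz\cdot e).
\]
So $F$ maps any coordinatewise nondecreasing path to a path of length at most $1+\eps$ times the distance between its ends.

We build a network $\MM$ on $F^{-1}P$ containing such paths. Let $u,v\in F^{-1}P$ be such that $e$ serves $(Fu,Fv)$. Then $v-u=x\one+y$ with $x>0$, $y\perp\one$ and $|y|\le x/3$. So all coordinates of $v-u$ lie in $[2x/3,4x/3]$. Define the integer $J=J(u,v)$ by $2^J\le x/3<2^{J+1}$, and note that $2^JR\le\diam P$. Choose an integer $j_0\le0$ that is at most every such $J$.

A \emph{level-$j$ cube} is a set $2^j(z+[0,1)^d)$ with $z\in\mathbb Z^d$. It is \emph{occupied} if it meets $F^{-1}P$. The network $\MM$ has two kinds of road.
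\begin{itemize}
\item Each point of $F^{-1}P$ is joined to the corners of its level-$j_0$ cube.
\item For each $j\ge j_0$ with $2^jR\le\diam P$, each corner $z$ of an occupied level-$j$ cube is joined to all points of $z+2^j\{-7,\dots,7\}^d$.
\end{itemize}
For $u,v$ as above, put $u_j=2^j\lceil2^{-j}u\rceil$ and $v_j=2^j\lfloor2^{-j}v\rfloor$, rounding coordinatewise. These are corners of occupied level-$j$ cubes. The differences $u_{j+1}-u_j$ and $v_j-v_{j+1}$ lie in $2^j\{0,1\}^d$. Each coordinate of $v_J-u_J$ is a multiple of $2^J$ that is at least $2x/3-2^{J+1}\ge0$ and at most $4x/3<8\cdot2^J$. Hence
\[
u\to u_{j_0}\to\dots\to u_J\to v_J\to\dots\to v_{j_0}\to v
\]
is a coordinatewise nondecreasing route in $\MM$.

Let $N_j\le n$ be the number of occupied level-$j$ cubes. At the levels used, their images under $F$ are disjoint, have volume $2^{jd}$, have diameter at most $\sqrt d\,\diam P\le d\,n^{1/d}$, and meet the cube of volume $n$. So $N_j\le Cn2^{-jd}$. Summing over the levels used, and recalling that $d\ge2$,
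\begin{equation}\label{levels}
\len(F\MM)\le CR\Bigl(n2^{j_0}+\sum_j2^jN_j\Bigr)
\le CRn\Bigl(\sum_{j\le0}2^j+\sum_{j>0}2^{-j(d-1)}\Bigr)\le CRn .
\end{equation}
Thus $F\MM$ has the required properties.
\end{proof}

\section{Lower bounds via a randomly rotated tiling}\label{sec-lower}

Both of our lower bounds come from the following deterministic estimate.

\begin{Proposition}\label{P-lower}
For $0<a\le1$ there are positive constants $c_0,C_0$, depending only on $a$ and $d$, with the following property. Let $0<\eps\le1$ and $t^d\ge C_0\eps^{-(d-1)/2}$. If $P\subset Q_t$ contains at least $at^d$ cities at mutual distances at least $a$, then $\ell_{1+\eps}(P)\ge c_0t^d\eps^{-\alpha}$.
\end{Proposition}

We give the two consequences first.

\begin{proof}[Proof of the lower bound in Theorem \ref{T2}]
Take a maximal subset of $P$ with mutual distances at least $b/2$, and let $k$ be its size. Every city is within $b/2$ of this subset, so (\ref{few}) gives
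\[
bn\le\ST(P)\le bn/2+C_d\,n^{1/d}k^{1-1/d}.
\]
Hence $k/n$ is bounded below, and $P$ satisfies the separation hypothesis of Proposition \ref{P-lower} with $t^d=n$ and some $a=a(b,d)$.

If $n<C_0$, the trivial bound $\ell_{1+\eps}(P)\ge bn$ is enough. Otherwise put $\eps_n=(C_0/n)^{2/(d-1)}\le1$. Since $\ell_s$ is nonincreasing in $s$, we may apply the Proposition with $\max(\eps,\eps_n)$ in place of $\eps$. As $\eps_n^{-\alpha}=(n/C_0)^{1+1/d}$, this gives the claim.
\end{proof}

\begin{Corollary}\label{C-lower}
$\Llow(\eps)\ge c\,\eps^{-\alpha}$ for $0<\eps\le1$.
\end{Corollary}

\begin{proof}
Let $Y$ count the points of $\Pi\cap Q_t$ with no other point of $\Pi$ within distance $1$. Then $\Ex Y=2at^d$, where $2a$ is the probability that a ball of radius $1$ is empty. By packing, $Y\le Ct^d$ for $t\ge1$. So $Y\ge at^d$ with probability at least $a/C$. On that event Proposition \ref{P-lower} applies, once $t$ is large.
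\end{proof}

\begin{proof}[Proof of Proposition \ref{P-lower}]
In this proof constants may also depend on $a$. Removing cities cannot increase $\ell_{1+\eps}$, so assume that $P$ consists of $N\ge at^d$ cities at mutual distances at least $a$.

Put $\delta=\sqrt\eps$ and $V=4\cdot3^d/a$, and define $R$ by $R^d\delta^{d-1}=V$. Choose $C_0=d^{d/2}V$, so that $t\ge\sqrt d\,R$. Tile space by a grid of half-open $R\times\delta R\times\dots\times\delta R$ boxes, and apply a uniform random rotation to the tiling. The direction of the first side, the \emph{axis}, then has law $\sigma$. If distinct points $u,v$ share a box, then
\begin{equation}\label{angle}
\text{the angle between $uv$ and the axis is at most }\ C\delta R/|u-v| .
\end{equation}

\smallskip\noindent\emph{Step 1: many boxes contain two distant cities.}
The boxes meeting $Q_t$ lie in a cube of side $3t$, so there are at most $3^dt^d/V\le N/4$ of them. Hence at most $N/4$ cities are alone in their box.

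Let $0<\gamma\le1$. Call a city \emph{crowded} if its box contains another city within distance $\gamma R$ of it. For every $r>0$, at most $(3r/a)^d$ other cities lie within distance $r$ of a given city $u$. Using (\ref{angle}), and grouping the other cities into dyadic shells, the probability that $u$ is crowded is at most
\[
C\sum_{\substack{v\in P\\0<|v-u|\le\gamma R}}\Bigl(\frac{\delta R}{|v-u|}\Bigr)^{d-1}
\le C(\delta R)^{d-1}\sum_{i\ge0}2^{-i}\gamma R\le CV\gamma .
\]
Fix $\gamma=\gamma(a,d)$ so that this is at most $1/4$. Then the expected number of cities that are neither alone nor crowded is at least $N/2$.

Call a box \emph{rich} if it contains two cities more than $\gamma R$ apart, and let $Z$ be the number of rich boxes. Every city that is neither alone nor crowded lies in a rich box. The uncrowded cities in one box are more than $\gamma R$ apart and lie in a cube of side $R$, so there are at most $C$ of them. Therefore
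\begin{equation}\label{rich}
\Ex Z\ge cN .
\end{equation}

\smallskip\noindent\emph{Step 2: each rich box needs its own roads.}
Fix a network $\NN$ on $P$ with stretch at most $1+\eps$. In each rich box choose cities $u,v$ with $\gamma R<|u-v|\le\sqrt d\,R$, and a shortest route between them. This route is a simple path. By Lemma \ref{L-route}(b) with $\beta=4\delta$, a part of it of length at least $\gamma R/2$ runs within angle $4\delta$ of $uv$. By (\ref{angle}), that part runs within angle $C_1\delta$ of the axis, for a constant $C_1=C_1(a,d)$.

By Lemma \ref{L-route}(a), the route stays within distance $\sqrt d\,\delta R$ of its box. All sides of the boxes are at least $\delta R$, so each point of space is within that distance of at most $C$ boxes. Thus, if $W$ is the length of the part of $\NN$ running within angle $C_1\delta$ of the axis, then $W\ge cRZ$.

The network does not depend on the rotation, so $\Ex W\le C\delta^{d-1}\len(\NN)$. With (\ref{rich}) this gives
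\[
\len(\NN)\ge c\,\delta^{-(d-1)}RN\ge c\,\delta^{-(d-1)(d+1)/d}\,t^d=c\,\eps^{-\alpha}t^d .\qedhere
\]
\end{proof}

\section{Upper bounds for graph networks on Poisson cities}\label{sec-graph}

Let $0<\eps\le1$ and $R=\eps^{-(d-1)/(2d)}$. Call a city $w$ a \emph{stopover} for the pair $u,v$ if
\begin{equation}\label{stop}
|u-w|\ge R,\qquad|w-v|\ge R,\qquad|u-w|+|w-v|\le|u-v|+\eps R/2 .
\end{equation}
Let $G_\eps$ be the graph network on $\Pi\cap Q_t$ that joins exactly the pairs with no stopover in $\Pi\cap Q_t$. Call an edge $uv$ \emph{outer} if $u$ or $v$ is within distance $2|u-v|$ of the boundary of $Q_t$, and \emph{inner} otherwise.

\begin{Proposition}\label{P-graph}
$G_\eps$ has stretch at most $1+\eps$. For $t\ge R$ its expected length is at most $Ct^d\eps^{-\alpha}$, and the expected total length of its outer edges is at most $Ct^{d-1}R^{d+2}$.
\end{Proposition}

\begin{proof}
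Pairs at distance less than $R$ have no stopover, so they are joined directly. We show, by induction over the pairs in order of distance, that a pair at distance $r\ge R$ has a route of length at most $(1+\eps)r-\eps R$. This is clear for an edge. Otherwise there is a stopover $w$, and (\ref{stop}) shows that $|u-w|$ and $|w-v|$ both lie in $[R,r)$. The route via $w$ then has length at most
\[
(1+\eps)(r+\eps R/2)-2\eps R\le(1+\eps)r-\eps R .
\]

For the length bounds, take points $u,v\in Q_t$ at distance $r\ge6R$, and put $\rho=\sqrt\eps\,R/2$. Let $w$ be within distance $\rho$ of the middle third of the segment $uv$. Its projection divides the segment into lengths $x_1,x_2\ge R$, so
\[
|u-w|+|w-v|-r\le\frac{\rho^2}{2x_1}+\frac{\rho^2}{2x_2}\le\frac{\eps R}4 .
\]
Thus $w$ satisfies (\ref{stop}). The middle third contains the centers of at least $r/(6\rho)$ disjoint open balls of radius $\rho$. Since $\rho\le t/2$, each ball has at least a fraction $2^{-d}$ of its volume in $Q_t$. So the points of $Q_t$ satisfying (\ref{stop}) have volume at least $cr\rho^{d-1}\ge cr/R$.

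It follows that cities placed at $u$ and $v$ are joined with probability at most $Ce^{-cr/R}$. After increasing $C$, this holds for all $r$. By the Mecke formula for sums over pairs of Poisson points,
\[
\Ex\len(G_\eps)\le Ct^d\int_{\Reals^d}|z|e^{-c|z|/R}\,dz\le Ct^dR^{d+1}=Ct^d\eps^{-\alpha}.
\]
For outer edges, one endpoint is confined to a set of volume at most $Ct^{d-1}|z|$. Using this in place of $t^d$ gives the last bound.
\end{proof}

\section{Existence of the limit constant}\label{sec-limit}

Everything in this section applies both to Steiner networks and to graph networks, with $\ell$, $\Llow$ and $\Lup$ interpreted accordingly. Every graph network gives a Steiner network of no greater length or stretch. So in both settings Corollary \ref{C-lower} and Proposition \ref{P-graph} show that
\begin{equation}\label{order}
c\le\eps^\alpha\Llow(\eps)\le\eps^\alpha\Lup(\eps)\le C,\qquad0<\eps\le1 .
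\end{equation}

We now compare two values $\eps'\le\eps$. Take a network of stretch $1+\eps'$ and compress it along one axis, preserving volume. The cities remain Poisson, and by Lemma \ref{L-route}(c) we can arrange that the stretch becomes $1+\eps$. The roads running near that axis become sparse, and we keep only those. Doing this for many axes, and making some cheap repairs, gives a network for all pairs of cities.

Let $\omega,\beta>0$ with $\omega+\beta<\pi/2$. Let $S_1,\dots,S_k$ be closed sets covering the space of directions, such that every direction in $S_i$ is within angle $\omega$ of the direction of a unit vector $e_i$. Write $S_i^\beta$ for the closed $\beta$-neighborhood of $S_i$, and set
\[
A=\sec^{d+1}(\omega+\beta)\sum_{i=1}^k\sigma(S_i^\beta).
\]

\begin{Proposition}\label{P-compare}
For $0<\eps'\le\eps\le1$ and $0<\eta\le1$,
\[
\eps^\alpha\,\Lup\bigl((1+2\eta)\eps\bigr)\le A\,(\eps')^\alpha\Llow(\eps')+C\eps\beta^{-2}\eta^{-\alpha}.
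\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
Keep $\eta$, $\omega$, $\beta$ and the sets $S_i$ fixed. In Proposition \ref{P-compare}, take the lower limit as $\eps'\downarrow0$ and then the upper limit as $\eps\downarrow0$. This gives
\[
\limsup_{\eps\downarrow0}\eps^\alpha\Lup(\eps)\le(1+2\eta)^\alpha A\,\liminf_{\eps\downarrow0}\eps^\alpha\Llow(\eps).
\]
Take the $S_i$ to be the closed Voronoi cells of a finite $\omega$-net of directions. They overlap in null sets, so $A\to\sec^{d+1}\omega$ as $\beta\downarrow0$. Letting $\omega\downarrow0$ and $\eta\downarrow0$ shows that both limits in the Theorem exist and are equal. By (\ref{order}) they are positive and finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-compare}]
Put
\[
\lambda=\sqrt{\eps/\eps'}\ge1,\qquad\mu=\lambda^{-(d-1)/d},\qquad\text{so that}\quad\mu^{d+1}=(\eps'/\eps)^\alpha .
\]
Let $T_i$ be the linear map that multiplies $e_i$ by $\mu$ and multiplies $e_i^\perp$ by $\lambda\mu$. It preserves volume. Fix a large $t$. Choose $D$ so that each $T_i^{-1}Q_t$ lies within distance $D$ of the origin, and let $t'>2D$.

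\smallskip\noindent\emph{Step 1: a network for each axis.}
Let $O$ be a uniform random rotation and $U$ a uniform point of $[D,t'-D]^d$, with $O,U,\Pi$ independent. The affine map $\Phi_i(z)=T_iO(z-U)$ preserves volume, and $\Phi_i(Q_{t'})\supset Q_t$. Conditionally on $(O,U)$, the set
\[
X_i=\Phi_i^{-1}(\Pi)\cap Q_{t'}
\]
is a rate-$1$ Poisson process in $Q_{t'}$. Hence $X_i$ is independent of $(O,U)$.

Choose, as a function of $X_i$ alone, a network $\MM_i$ on $X_i$ with stretch at most $1+\eps'$ and length at most $\ell_{1+\eps'}(X_i)+1$. (The choice can be made measurably: there are countably many combinatorial types of network, and for each type the length and the stretch constraint are semialgebraic in the vertex positions.) By Lemma \ref{L-route}(c), the network $\NN_i=\Phi_i(\MM_i)$ joins any two cities $u,v\in\Pi\cap Q_t$ by a route of length at most $(1+\eps)|u-v|$.

\smallskip\noindent\emph{Step 2: few roads run near the axis.}
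Let $\NN_i^*$ be the part of $\NN_i$ that lies in $Q_t$ and has direction in $S_i^\beta$. In the graph setting we keep only whole edges of this kind.

Condition on $\MM_i$, and consider an element of its length at position $z$. Given $O$, the event $\Phi_i(z)\in Q_t$ confines $U$ to a set of volume $t^d$, so it has probability at most $t^d/(t'-2D)^d$. The rotation $O$ sends the unit tangent of the element to a uniform unit vector $q$, and $T_i$ then multiplies its length by $|T_iq|$. Therefore
\begin{equation}\label{element}
\Ex\len(\NN_i^*)\le\frac{t^d}{(t'-2D)^d}\;\Ex\len(\MM_i)\int_{B_i}|T_iq|\,d\sigma(q).
\end{equation}
Here $B_i$ is the set of directions that $T_i$ maps into $S_i^\beta$, and directions are represented by unit vectors.

Put $\mu_*=\mu\sec(\omega+\beta)$. For $q\in B_i$,
\[
|T_iq|\cos(\omega+\beta)\le|T_iq\cdot e_i|\le\mu,
\]
so $|T_iq|\le\mu_*$. Thus $T_i$ maps the part of the unit ball with directions in $B_i$ into the part of the ball of radius $\mu_*$ with directions in $S_i^\beta$. Comparing volumes gives $\sigma(B_i)\le\mu_*^d\,\sigma(S_i^\beta)$. So the integral in (\ref{element}) is at most $\mu_*^{d+1}\sigma(S_i^\beta)$, and
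\begin{equation}\label{main-cost}
\sum_i\Ex\len(\NN_i^*)\le t^dA\Bigl(\frac{\eps'}\eps\Bigr)^{\alpha}\,
\frac{\Ex\,\ell_{1+\eps'}(\Pi\cap Q_{t'})+1}{(t'-2D)^d}.
\end{equation}

\smallskip\noindent\emph{Step 3: assembly and repair.}
Let $G=G_{\eta\eps}$ be the network of section \ref{sec-graph} on $\Pi\cap Q_t$. For each inner edge $uv$ of $G$, choose $i$ such that the direction of $uv$ is in $S_i$. Choose a route $\Gamma_{uv}$ in $\NN_i$ of length at most $(1+\eps)|u-v|$. This length is at most $2|u-v|$, so the route stays in $Q_t$.

Let $\NN$ be the union of these routes and the outer edges of $G$. In the graph setting, every vertex of $\Gamma_{uv}$ belongs to $\Pi\cap Q_t$, so $\NN$ is a graph network on those cities. Replacing the inner edges of a route in $G$ by the routes $\Gamma_{uv}$ shows that $\NN$ has stretch at most
\[
(1+\eps)(1+\eta\eps)\le1+(1+2\eta)\eps .
\]

Every segment of $\Gamma_{uv}$ within angle $\beta$ of $uv$ belongs to $\NN_i^*$. By Lemma \ref{L-route}(b), the other segments have total length at most $5\eps\beta^{-2}|u-v|$. Hence
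\[
\len(\NN)\le\sum_i\len(\NN_i^*)+5\eps\beta^{-2}\len(G)+\len(\text{outer edges of }G).
\]
Take expectations and apply (\ref{main-cost}) and Proposition \ref{P-graph}. Then let $t'\to\infty$ along a sequence attaining $\Llow(\eps')$. We obtain
\[
t^{-d}\,\Ex\,\ell_{1+(1+2\eta)\eps}(\Pi\cap Q_t)
\le A\Bigl(\frac{\eps'}\eps\Bigr)^\alpha\Llow(\eps')+C\eps\beta^{-2}(\eta\eps)^{-\alpha}+O(1/t),
\]
where the last implied constant depends only on $d$ and $\eta\eps$. Let $t\to\infty$ and multiply by $\eps^\alpha$.
\end{proof}

\subsection{What remains open}\label{sec-open}

Proposition \ref{P-compare} relies on the invariance of the Poisson process under volume-preserving affine maps. A worst-case configuration has no such invariance, and a short network on its affine image may put most of its length in exactly the directions we wish to keep. So for $(s-1)^{3/4}\Psworst(s)$ we know only that all limit points as $s\downarrow1$ lie in $[\kappa,4.37]$. Whether it converges, and the numerical value of $\kappa$, remain open.

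\end{document}
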